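\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\Aout}{A_{\mathrm{out}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Full twists and the perturbed Alexander invariant]{Full twists and the growth rate of the perturbed Alexander invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boninger proved that adding full twists to $n$ coherently oriented strands of a knot makes the coefficients of the perturbed Alexander invariant $\rho_1$ grow asymptotically linearly, at a rate given by a non-polynomial rational function. We give a short proof of this theorem by linear algebra, starting from the definition of $\rho_1$. The proof also identifies the rate: it is $-\binom{n}{2}$ times the square of the limiting Alexander polynomial.
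\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an oriented knot $K \subset S^3$ and a disk which meets $K$ transversely in $n \geq 2$ points, all of the same sign. For $t \geq 0$, let $K_t$ be the knot obtained by giving the $n$ strands through the disk $t$ positive full twists. Following \cite{bon25}, we say $\{K_t\}$ is a {\em coherently oriented family of twisted knots}.

The Alexander polynomials $\Delta_{K_t}$ of such a family settle down as $t$ grows. Silver and Williams showed that their Mahler measures converge \cite{sw04}, and Chen showed that their coefficients stabilize after a shift in degree \cite{che22}. Boninger \cite{bon25} found that the {\em perturbed Alexander invariant} $\rho_1$ of Bar-Natan and van der Veen \cite{bv24} behaves differently: its successive differences stabilize, and their limit is not zero. Our purpose is to give a short proof of this result.

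Throughout, rational functions are expanded at $T = 0$, and limits are taken in $\Q((T))$. Thus $f_t \to f$ means that, for each $r$, the series $f_t$ and $f$ agree in all degrees at most $r$ once $t$ is large. This is called {\em positive stabilization} in \cite{bon25}.

\begin{thm}[{\cite[Theorem 1.1]{bon25}}]
\label{thm:main}
Let $\{K_t\}$ be a coherently oriented family twisted on $n$ strands. The sequence
$$
d_t = T^{tn(n-1)}\Big(T^{n(n-1)}\rho_1(K_{t+1}) - \rho_1(K_t)\Big)
$$
converges to a rational function which is not a Laurent polynomial, and whose value at $T = 1$ is $-\frac{n-1}{2n}$.
\end{thm}

In \cite{bon25} the value at $T = 1$ is given up to sign. Our argument leads to an exact formula, from which Theorem \ref{thm:main} and the sign can be read off. Put
$$
\hD_t = T^{tn(n-1)/2}\Delta_{K_t}, \qquad \hr_t = T^{tn(n-1)}\rho_1(K_t),
$$
so that $d_t = \hr_{t+1} - \hr_t$. The sequence $\hD_t$ tends to a rational function $\Delta_\infty$ with $\Delta_\infty(1) = 1/n$; we reprove this in Proposition \ref{prop:alex}.

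\begin{thm}
\label{thm:formula}
There are polynomials $X, Y \in \Q(T)[x]$, depending on the family, such that $\hr_t = tX(T^{nt}) + Y(T^{nt})$ for all $t \geq 1$. Moreover,
$$
\lim_{t \to \infty} d_t = X(0) = -\binom{n}{2}\Delta_\infty^2.
$$
\end{thm}

For example, let $K_t$ be the $(n, nt + r)$-torus knot, where $r \geq 1$ is prime to $n$. The usual formula for its Alexander polynomial gives $\Delta_\infty = T^{-(n-1)(r-1)/2}/(1 + T + \cdots + T^{n-1})$, and therefore
$$
\lim_{t \to \infty} d_t = -\binom{n}{2}\frac{T^{-(n-1)(r-1)}}{(1 + T + \cdots + T^{n-1})^2}.
$$
When $n = 2$ and $r = 1$ this is $-1/(1+T)^2$, which is \cite[Theorem 1.2]{bon25}. We also recover \cite[Corollary 1.3]{bon25} in the following form.

\begin{cor}
\label{cor:distinct}
For all large $t$, the lowest degree of $\rho_1(K_t)$ drops by exactly $n(n-1)$ when $t$ increases by one. In particular, these polynomials are eventually distinct.
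\end{cor}

\subsection{First returns, and full twists}

The invariant $\rho_1$ is a sum of local terms, each of degree at most two in the Green's matrix of a random walk on a knot diagram. The original proof of Theorem \ref{thm:main}, which is the only one we know of, contracts parts of this random walk and controls the resulting determinants by a cancellation argument on multicycles. It then estimates the middle and the ends of the twist region separately, and expresses the limit through an auxiliary diagram with two ``infinite twist vertices.'' The value at $T = 1$ comes from unknotting that diagram and counting walks on it.

From Boninger's proof we keep the idea of singling out one full twist and replacing those below and above it by their Burau matrices. We observe the walk only when it crosses one horizontal line in the twist region. This reduces the term of a crossing to the inverse of an explicit $n$-by-$n$ matrix. If there are $a$ full twists below the one containing the crossing and $b$ above it, the matrix is a polynomial in $u = T^{na}$ and $v = T^{nb}$. Summing over the twists then amounts to summing geometric progressions, and only the constant term at $u = v = 0$ affects the growth rate. A one-line calculation shows that there every crossing contributes $-1/2$. Boninger obtained this value at $T = 1$ \cite[Section 6]{bon25}; the new point is that it holds identically in $T$.

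The tools are standard, and we include their short proofs. The relation between first returns and Schur complements is familiar from Markov chains \cite{mey89}. It is classical that the full twist is scalar in the reduced Burau representation, and Chen \cite{che22} uses a form of this fact for the Alexander polynomial. The Burau matrices of powers of the full twist and their limit also appear in \cite[Section 4]{bon25}. The determinant identity in Lemma \ref{lem:level} is a version of Burau's formula, which Kirk, Livingston and Wang extended to string links \cite[Section 6]{klw01}.

\subsection{Further discussion}

For torus knots, the rate $\binom{n}{2}\Delta_\infty^2$ can also be read from the formula of March\'e and Ohtsuki for the 2-loop polynomial $\Theta$, specialized to $\Theta(T, T^{-1}, 1)$ \cite{mar04}, \cite[Section 2]{oht04}. See also Rozansky's earlier calculation for the colored Jones polynomial \cite{roz97}. We do not use any relation between these invariants and $\rho_1$, nor any result of \cite{bon25}.

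\subsection{Outline}

Section \ref{sec:background} defines $\rho_1$ and first return matrices, and Section \ref{sec:burau} treats the full twist. Section \ref{sec:alex} finds the limit of the Alexander polynomials. The results above are proved in Section \ref{sec:rho}.

\section{Background and conventions}
\label{sec:background}

\subsection{The $\rho_1$ invariant}

Let $D$ be a long knot diagram of $K$ which is {\em upright}, meaning that it points upward at both ends and on both branches of every crossing. The crossing points cut $D$ into {\em strands}. Write $\varphi_s$ for the turning number of a strand $s$, $\varphi(D)$ for the sum of these numbers, and $w(D)$ for the writhe.

At a crossing $c$ of sign $\varepsilon$, let $i$ and $j$ be the incoming over- and under-strands, and let $i^+$ and $j^+$ be their successors along the knot. Using matrix units $E$ indexed by strands, set
$$
A_c = T^\varepsilon E_{ii^+} + (1 - T^\varepsilon)E_{ij^+} + E_{jj^+}, \qquad A = \sum_c A_c.
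$$
If the strands are ordered along the knot, then $A|_{T=1}$ is strictly upper triangular. Hence every principal minor of $I - A$ equals $1$ at $T = 1$, and the {\em Green's matrix} $G = (g_{k\ell}) = (I - A)^{-1}$ exists over $\Q(T)$. Define
\begin{equation}
\label{eq:r}
R_1(c) = \varepsilon\Big(g_{ji}(g_{j^+j} + g_{jj^+} - g_{ij}) - g_{ii}(g_{jj^+} - 1) - \tfrac12\Big).
\end{equation}
We quote two facts from \cite[Section 1]{bv24}. The symmetrized Alexander polynomial is
\begin{equation}
\label{eq:alex}
\Delta_K = T^{-(\varphi(D) + w(D))/2}\det(I - A),
\end{equation}
and the following expression, which defines $\rho_1$, is independent of $D$:
\begin{equation}
\label{eq:rho}
\rho_1(K) = \Delta_K^2\Big(\sum_c R_1(c) - \sum_s \varphi_s\big(g_{ss} - \tfrac12\big)\Big).
\end{equation}

At a positive crossing, the $(j,j)$ entry of $(I - A)G = I$ and the $(j,j^+)$ entry of $G(I - A) = I$ give two of the ``$g$-rules'' of \cite{bv24}:
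\begin{equation}
\label{eq:grules}
g_{j^+j} = g_{jj} - 1, \qquad g_{jj^+} = g_{jj} + (1 - T)g_{ji}.
\end{equation}
Thus $R_1(c)$ is a fixed polynomial of degree two in $g_{ii}$, $g_{ij}$, $g_{ji}$ and $g_{jj}$.

\subsection{Random walks and first returns}

As in \cite{jon87, ltw98}, we regard $A$ as the transition matrix of a particle which travels along $D$ and may drop to the lower branch when it passes over a crossing. A {\em walk} is a sequence of strands $s_0, \dots, s_m$ whose {\em weight} $A_{s_0s_1} \cdots A_{s_{m-1}s_m}$ is non-zero. It is {\em closed} if $m \geq 1$ and $s_m = s_0$. The matrix $(|A_{k\ell}|)$ is nilpotent at $T = 1$, so its spectral radius is less than one for $T$ near $1$. All sums of weights of walks converge absolutely there, and we use them only to prove identities between rational functions.

Let $S$ be a set of strands and $S'$ its complement, and use subscripts for the corresponding blocks of a matrix. The {\em first return matrix} $A^S$ is indexed by $S$. Its $(k,\ell)$ entry is the total weight of the walks from $k$ to $\ell$ which take at least one step and whose intermediate strands all lie in $S'$.

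\begin{lemma}
\label{lem:schur}
We have
$$
G_{SS} = (I - A^S)^{-1}, \qquad \det(I - A) = \det(I - A_{S'S'})\det(I - A^S).
$$
In computing $\det(I - A_{S'S'})$, we may discard any strands which lie on no closed walk in $S'$.
\end{lemma}

\begin{proof}
Sorting walks by their length gives
$$
A^S = A_{SS} + A_{SS'}(I - A_{S'S'})^{-1}A_{S'S}.
$$
So $I - A^S$ is the Schur complement of $I - A_{S'S'}$ in $I - A$, and both identities follow by block elimination. If a strand lies on no closed walk in $S'$, then its diagonal entry in $I - A_{S'S'}$ is $1$, and every permutation contributing to the determinant fixes it.
\end{proof}

\section{Burau matrices of full twists}
\label{sec:burau}

We orient braids upward, read braid words from bottom to top, and number positions $1, \dots, n$ from the left. For a positive braid word $\beta$, let $\psi(\beta)_{pq}$ be the total weight of the walks through $\beta$ from position $p$ at the bottom to position $q$ at the top. Then $\psi(\beta\beta') = \psi(\beta)\psi(\beta')$. At the generator $\sigma_k$ the over-strand enters in position $k$ and the under-strand in position $k+1$, so
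$$
\psi(\sigma_k) = I_{k-1} \oplus \begin{bmatrix} 1 - T & T \\ 1 & 0 \end{bmatrix} \oplus I_{n-k-1}.
$$
This is the unreduced Burau representation. We draw the full twist as the word $\Omega = (\sigma_{n-1} \cdots \sigma_1)^n$, which has $n(n-1)$ letters. Let $\one$ be the column vector of $n$ ones, and define
$$
\pi = \frac{(1, T, \dots, T^{n-1})}{1 + T + \cdots + T^{n-1}}, \qquad P = \one\pi, \qquad W(x) = P + x(I - P).
$$
Since $\pi\one = 1$, the matrix $P$ is the projection onto $\langle \one \rangle$ along $\ker \pi$.

\begin{lemma}
\label{lem:twist}
For every $\beta$ we have $\psi(\beta)P = P\psi(\beta) = P$, and for every $t \geq 0$ we have $\psi(\Omega^t) = W(T^{nt})$.
\end{lemma}

\begin{proof}
The generators satisfy $\psi(\sigma_k)\one = \one$ and $\pi\psi(\sigma_k) = \pi$, which proves the first claim.

In $\theta = \sigma_{n-1} \cdots \sigma_1$, the rightmost string passes under all the others and ends in position $1$. A particle starting in position $p < n$ either moves to position $p + 1$, with weight $T$, or drops onto that string, with weight $1 - T$. Hence
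$$
\psi(\theta) = TC + (1 - T)\one(1, 0, \dots, 0),
$$
where $C$ is the permutation matrix of an $n$-cycle. On $\Q(T)^n/\langle \one \rangle$ this acts as $TC$, so $\psi(\Omega^t) = \psi(\theta)^{nt}$ acts as the scalar $T^{nt}$. It therefore acts by the same scalar on $\ker \pi$, which is an invariant complement to $\langle \one \rangle$.
\end{proof}

\section{The limit of the Alexander polynomials}
\label{sec:alex}

Choose an upright long diagram $D_0$ of $K$ in which the twisting takes place in a box containing only $n$ upward vertical segments. Inserting $\Omega^t$ in the box gives an upright diagram $D_t$ of $K_t$. After adding kinks just above the box, we may assume no strand meets the box twice. From now on $t \geq 1$, and $A$ and $G$ are the matrices of $D_t$. Each twist adds $n(n-1)$ to the writhe and nothing to the turning number, so (\ref{eq:alex}) becomes
\begin{equation}
\label{eq:norm}
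\hD_t = T^\nu\det(I - A),
\end{equation}
with an integer $\nu$ independent of $t$.

Call a strand {\em outer} if it is not contained in the box, and let $\Aout$ be the sum of the $A_c$ over the crossings outside the box, as a matrix indexed by the outer strands. The outer strands, their turning numbers and $\Aout$ do not depend on $t$. Let $M_{pq}$ be the total weight of the walks which go from position $p$ at the top of the box to position $q$ at the bottom, using only crossings outside the box. Then $M$ is an $n$-by-$n$ block of $(I - \Aout)^{-1}$. Its entries are rational functions, independent of $t$ and with no pole at $T = 1$.

\begin{lemma}
\label{lem:level}
Cut the box along a horizontal line, dividing the word $\Omega^t$ as $\beta\beta'$. Let $S$ consist of the $n$ strands which meet the cut, in order from left to right, and put $L = I - \psi(\beta')M\psi(\beta)$. Then
$$
G_{SS} = L^{-1}, \qquad \hD_t = \kappa\det L,
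$$
where $\kappa$ is a Laurent polynomial independent of $t$ and of the cut, and $\kappa(1) = 1$.
\end{lemma}

\begin{proof}
Inside the box a particle can only move upward. Between consecutive visits to the cut it must therefore climb through $\beta'$, travel outside from the top of the box to the bottom, and climb through $\beta$. Thus $A^S = \psi(\beta')M\psi(\beta)$. For the same reason, every closed walk which meets the box meets the cut. Lemma \ref{lem:schur} and (\ref{eq:norm}) now give both formulas with $\kappa = T^\nu\det(I - A_{VV})$, where $V$ is the set of strands disjoint from the box. This determinant is a principal minor of $I - A$, so $\kappa(1) = 1$.
\end{proof}

\begin{prop}
\label{prop:alex}
Let $\mu = \pi M \one \in \Q(T)$. Then $\hD_t$ converges to $\Delta_\infty = \kappa(1 - \mu)$, and $\Delta_\infty(1) = 1/n$. In particular, $\mu \neq 1$.
\end{prop}

\begin{proof}
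Cutting at the bottom of the box gives $\hD_t = \kappa\det(I - W(T^{nt})M)$, which tends to $\kappa\det(I - \one\pi M) = \kappa(1 - \mu)$.

At $T = 1$ a particle simply follows the knot. The long knot passes through the box $n$ times and comes back to it after every passage but the last, so the entries of $M|_{T=1}$ sum to $n - 1$. Every entry of $\pi|_{T=1}$ is $1/n$, and hence $\mu(1) = (n-1)/n$.
\end{proof}

\section{The growth rate of $\rho_1$}
\label{sec:rho}

By Cramer's rule, if $f$ is a polynomial of degree at most two in the entries of a square matrix, then $(\det L)^2f(L^{-1})$ is a polynomial in the entries of $L$. We apply this once outside the box and once inside.

\begin{prop}
\label{prop:sum}
There are polynomials $H \in \Q(T)[x]$ and $F \in \Q(T)[u,v]$ such that, for all $t \geq 1$,
$$
\hr_t = H(T^{nt}) + \sum_{\substack{a + b = t - 1 \\ a, b \geq 0}} F(T^{na}, T^{nb}).
$$
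Furthermore, $F(0,0) = -\binom{n}{2}\Delta_\infty^2$.
\end{prop}

\begin{proof}
By (\ref{eq:rho}),
$$
\hr_t = \hD_t^2\Big(\sum_c R_1(c) - \sum_s \varphi_s\big(g_{ss} - \tfrac12\big)\Big).
$$

First let $S$ be the set of outer strands. All other strands have turning number zero, so the turning terms and the terms of the crossings outside the box add up to a fixed polynomial of degree at most two in the entries of $G_{SS}$. The matrix $A^S$ is $\Aout$ with the block $W(T^{nt})$ added in the rows of the strands entering the box and the columns of those leaving it. There are no closed walks inside the box, so Lemma \ref{lem:schur} gives $G_{SS} = (I - A^S)^{-1}$ and $\hD_t = T^\nu\det(I - A^S)$. By Cramer's rule, these terms contribute $H(T^{nt})$ to $\hr_t$ for a fixed polynomial $H$.

Next fix a letter $\sigma_k$ of the word $\Omega$, and write $\Omega = \gamma\gamma'$, where $\gamma'$ begins with that letter. Let $c$ be the corresponding crossing in the full twist which has $a$ full twists below it and $b$ above it. Cut the box just below $c$, so that $\beta = \Omega^a\gamma$ and $\beta' = \gamma'\Omega^b$. By Lemma \ref{lem:twist}, the matrix $L$ of Lemma \ref{lem:level} is the value at $(u,v) = (T^{na}, T^{nb})$ of
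$$
L_\gamma(u,v) = I - \psi(\gamma')W(v)MW(u)\psi(\gamma).
$$
The incoming strands $i$ and $j$ of $c$ meet the cut in positions $k$ and $k+1$. So by (\ref{eq:r}) and (\ref{eq:grules}) we have $R_1(c) = f_k(L^{-1})$, where $f_k$ is a polynomial of degree two depending only on $k$. By Cramer's rule,
$$
F_\gamma = (\kappa\det L_\gamma)^2f_k(L_\gamma^{-1})
$$
lies in $\Q(T)[u,v]$, and $\hD_t^2R_1(c) = F_\gamma(T^{na}, T^{nb})$. The first claim follows, with $F$ the sum of the $F_\gamma$ over the $n(n-1)$ letters of $\Omega$.

It remains to find $F_\gamma(0,0)$. Since $W(0) = P$, Lemma \ref{lem:twist} gives
$$
L_\gamma(0,0) = I - PMP = I - \mu P.
$$
This matrix has determinant $1 - \mu$ and inverse $I + \frac{\mu}{1 - \mu}P$. Every row of $P$ is $\pi$, and $\pi_{k+1} = T\pi_k$. Evaluating $f_k$ at the inverse therefore means substituting
$$
\begin{bmatrix} g_{ii} & g_{ij} \\ g_{ji} & g_{jj} \end{bmatrix}
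= \begin{bmatrix} 1 + z & Tz \\ z & 1 + Tz \end{bmatrix},
\qquad z = \frac{\mu\pi_k}{1 - \mu}.
$$
Then (\ref{eq:grules}) gives $g_{j^+j} = Tz$ and $g_{jj^+} = 1 + z$, and (\ref{eq:r}) becomes
$$
z(Tz + 1 + z - Tz) - (1 + z)z - \tfrac12 = -\tfrac12.
$$
Hence $F_\gamma(0,0) = -\frac12\kappa^2(1 - \mu)^2 = -\frac12\Delta_\infty^2$ for each of the $n(n-1)$ letters.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:formula}]
Write $x = T^{nt}$. A monomial $u^pv^q$ of $F$ contributes to $\hr_t$ its coefficient times
$$
\sum_{a + b = t - 1} T^{n(pa + qb)} =
\begin{cases}
(x^p - x^q)/(T^{np} - T^{nq}) & p \neq q, \\
t\,T^{-np}x^p & p = q.
\end{cases}
$$
So Proposition \ref{prop:sum} gives $\hr_t = tX(x) + Y(x)$ for fixed polynomials $X$ and $Y$ over $\Q(T)$, with $X(0) = F(0,0)$. It follows that
$$
d_t = (t + 1)X(T^nx) - tX(x) + Y(T^nx) - Y(x).
$$
The right side is a polynomial in $t$ and $x$ over $\Q(T)$ which reduces to $X(0)$ at $x = 0$. Thus $d_t - X(0) \in T^{nt - m}\Q[[T]]$ for some constant $m$, and
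$$
\lim_{t \to \infty} d_t = X(0) = -\binom{n}{2}\Delta_\infty^2.
$$

By Proposition \ref{prop:alex} the limit is a rational function, and its value at $T = 1$ is $-\binom{n}{2}/n^2 = -\frac{n-1}{2n}$. Its Laurent series has integer coefficients, because every $\hD_t$ does. If it were a Laurent polynomial, its value at $T = 1$ would be an integer, whereas $0 < \frac{n-1}{2n} < 1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:distinct}]
Since $X(0) \neq 0$, the series $tX(0) + Y(0)$ has the same lowest degree for all but at most one $t$. Its difference from $\hr_t$ tends to zero, so the lowest degree of $\hr_t = T^{tn(n-1)}\rho_1(K_t)$ is eventually constant.
\end{proof}

\end{document}
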